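\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rmk}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\re}{\mathrm{Re}\,}

\title{Optimal Strong Approximation of FARIMA Random Walks by Fractional Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Partial sums of long memory linear processes converge, after rescaling, to a Fractional Brownian Motion (FBM) of Hurst parameter $H>1/2$. The known almost sure rates are deduced from the Koml\'os--Major--Tusn\'ady theorem, at the price of a factor $n^{H-1/2}$. In 2001, Szabados conjectured that, for moving averages of simple random walks, the error after $n$ steps should be only $O(\log n)$.

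We determine the optimal rates, for a class of walks which contains the FARIMA random walks and those of Szabados. The error $O((\log n)^{H+1/2})$ can be achieved if and only if the innovations have an exponential moment and a vanishing third moment, and it cannot be improved unless they are Gaussian. Thus Szabados was right that the power of $n$ can be removed, but his logarithmic factor is too small. With $p$ moments the optimal error is $o(n^{2H/p}(\log n)^{1/2-H})$, except that a non-zero third moment stops the improvement at $n^{(2H-1)/4}$, up to a logarithmic factor. The proofs rest on a multiresolution analysis of the innovations.
\end{abstract}

\section{Introduction and background}

Throughout, $H\in(1/2,1)$ is fixed and $\delta:=H-1/2$. Following Mandelbrot and Van Ness \cite{MVN}, we define the Fractional Brownian Motion (FBM) by
\begin{equation}\label{eq:fbm}
B_H(t):=\int_\R\big((t-x)_+^\delta-(-x)_+^\delta\big)\,dW(x),
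\end{equation}
where $W$ is a two-sided Brownian motion; we do not normalize its variance. One reason for its wide use as a model of long memory is Davydov's invariance principle \cite{Dav}: FBM is the scaling limit of the partial sums of linear processes whose coefficients decay like $j^{\delta-1}$. We study how close such sums can be to their limit when both live on the same probability space.

\begin{Def}\label{def:walk}
Let $\mu$ be a law with mean $0$ and variance $1$, and let $\xi=(\xi_k)_{k\in\Z}$ be i.i.d.\ with law $\mu$. Let $(A_j)_{j\in\Z}$ be real numbers such that
\begin{equation}\label{eq:A}
A_j=0\ \text{ for } j<0,\qquad \sum_{j\ge0}(A_j-j^\delta)^2<\infty .
\end{equation}
The \emph{fractional random walk} with innovations $\xi$ is
\[
S_n:=\sum_{k\in\Z}(A_{n-k}-A_{-k})\,\xi_k,\qquad n\ge0 .
\]
It is the $n$th partial sum of the linear process with coefficients $A_j-A_{j-1}$. A \emph{coupling} is a probability space which carries both $\xi$ and $B_H$.
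\end{Def}

\begin{Rmk}\label{rem:farima}
Let $\gamma_j^{(\alpha)}$ be the Taylor coefficients of $(1-z)^{-\alpha}$, with $\gamma_j^{(\alpha)}=0$ for $j<0$. One has $\gamma_j^{(\alpha)}-\gamma_{j-1}^{(\alpha)}=\gamma_j^{(\alpha-1)}$ and $|\gamma_j^{(\alpha)}|\le C_\alpha(1+|j|)^{\alpha-1}$. By Stirling's formula,
\[
A_j^\circ:=\Gamma(1+\delta)\,\gamma_j^{(1+\delta)}=j^\delta+O(j^{\delta-1}),
\]
so that $(A_j^\circ)$ satisfies \eqref{eq:A}. The corresponding walk is, up to a constant factor, the FARIMA$(0,\delta,0)$ random walk. The choice $A_j=(j+1)_+^\delta$, with $\xi_k=\pm1$, gives the moving averages of simple random walks studied in \cite{Sz}.
\end{Rmk}

For ordinary random walks the question has a classical answer \cite{KMT,Maj}.

\begin{Thm}[Koml\'os, Major and Tusn\'ady]
One can define $\xi$ and $W$ on the same space so that $\xi_1+\dots+\xi_n-W(n)$ is almost surely $O(\log n)$ when $\mu$ has an exponential moment, and $o(n^{1/p})$ when $\mu$ has a moment of order $p>2$.
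\end{Thm}

These rates are optimal. The second one was extended to large classes of short memory sequences by Berkes, Liu and Wu \cite{BLW}. Under long memory, strong approximations were obtained by Szabados \cite{Sz}, Wang, Lin and Gulati \cite{WLG}, Konstantopoulos and Sakhanenko \cite{KoSa}, and Arkashov and Borisov \cite{AB}; several of these works allow more general coefficients than \eqref{eq:A}. The method is to couple the innovations with $W$ and then to sum by parts, which multiplies the error by $n^{\delta}$. It leads to errors of order
\begin{equation}\label{eq:old}
n^{H-1/2}\log n\qquad\text{and}\qquad n^{H-1/2+1/p},
\end{equation}
and we know of no better ones. Szabados states his result on $[0,1]$, with $N$ steps. For $H>1/2$ he proves the rate $N^{-1/2}\log N$, which is the first bound in \eqref{eq:old}, and he conjectures that the true rate is $N^{-H}\log N$. To go beyond \eqref{eq:old} one meets two obstacles.
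\begin{itemize}
\item[(a)] A discrepancy of size $1$ between the sums of the innovations and $W$, if it lasts for a time $n$, moves $S_n-B_H(n)$ by about $n^\delta$. The dyadic construction of \cite{KMT} creates such a discrepancy at every scale when $\mu$ is skewed. For a lattice law it does so by mere rounding, even if $\mu$ is symmetric.
\item[(b)] For the same reason, an accident at a finite time is never forgotten. One cannot simply couple successive time intervals and discard finitely many failures by the Borel--Cantelli lemma.
\end{itemize}

We take the FARIMA random walk and the Meyer scaling function from the wavelet-type expansion of Meyer, Sellan and Taqqu \cite{MST}, in the form developed for generalized Hermite processes by Ayache, Hamonier and Loosveldt \cite{AHL}. There the driving noise is split by a multiresolution analysis. Its coarse part gives a Gaussian FARIMA random walk, attached to a band-limited scaling function. The details are estimated level by level, and the main term of each level is controlled through its variance rather than through absolute values. We apply a similar decomposition, along the Haar tree, to the difference between the innovations and a Gaussian noise. It tells us how accurately each level has to be coupled, and we build a coupling which meets these requirements.

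Section \ref{sec:main} states the three main theorems and prepares their proofs, which occupy Sections \ref{sec:exp}, \ref{sec:p} and \ref{sec:low}. Appendix \ref{app:coup} contains two facts on couplings, and Appendix \ref{app:w} some estimates on the FARIMA weights.

\section{Strategy, main results and principal ingredients}\label{sec:main}

We say that $\mu$ has an exponential moment if $\E e^{a|\xi_0|}<\infty$ for some $a>0$, and we set
\[
\Delta_N:=\max_{0\le n\le N}|S_n-B_H(n)|,\qquad p_H:=\frac{8H}{2H-1}>8 .
\]
The letters $C$ and $c$ denote positive constants. They may depend on $H$, $(A_j)$, $\mu$ and $p$, but never on a time or a scale.

\begin{Thm}\label{thm:exp}
Assume that $\mu$ has an exponential moment and that $\E\xi_0^3=0$.
\begin{itemize}
\item[(i)] There is a coupling such that $S_n-B_H(n)=O\big((\log n)^{H+1/2}\big)$ almost surely.
\item[(ii)] For each $N=2^r\ge2$ there is a coupling such that
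\[
\PP\big(\Delta_N>C(\log N)^{H+1/2}\big)\le C(\log N)^{-2}.
\]
\end{itemize}
\end{Thm}

\begin{Thm}\label{thm:p}
Assume that $\E|\xi_0|^p<\infty$ for some $p>2$.
\begin{itemize}
\item[(i)] If $p<p_H$, or if $\E\xi_0^3=0$, there is a coupling such that, almost surely,
\[
S_n-B_H(n)=o\big(n^{2H/p}(\log n)^{1/2-H}\big).
\]
\item[(ii)] If $p\ge p_H$, there is a coupling such that, almost surely,
\[
S_n-B_H(n)=O\big(n^{(2H-1)/4}(\log n)^3\big).
\]
\end{itemize}
\end{Thm}

No smoothness of $\mu$ is required, and all these rates are smaller than those in \eqref{eq:old} by a power of $n$. The third theorem gives the lower bounds. In its first two parts the coupling may depend on $N$.

\begin{Thm}\label{thm:low}
The following statements hold for arbitrary couplings.
\begin{itemize}
\item[(i)] If $\mu$ has an exponential moment and is not Gaussian, there is $c>0$ such that $\PP\big(\Delta_N\le c(\log N)^{H+1/2}\big)\to0$.
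\item[(ii)] If $\E|\xi_0|^3<\infty$ and $\E\xi_0^3\ne0$, then $\PP(\Delta_N\le\varrho_N)\to0$ for every sequence $\varrho_N=o(N^{(2H-1)/4})$.
\item[(iii)] One has $\limsup_n|S_n-B_H(n)|/\varrho_n=\infty$ almost surely, with $\varrho_n=(\log n)^{H+1/2}$ if $\mu$ has no exponential moment, and with $\varrho_n=n^{2H/p}(\log n)^{1/2-H}$ if $p>2$ and $\E|\xi_0|^p=\infty$.
\end{itemize}
\end{Thm}

Since $2H/p\le(2H-1)/4$ exactly when $p\ge p_H$, the three theorems give at once the following characterization.

\begin{Cor}
A coupling with the rate of Theorem \ref{thm:exp}(i) exists if and only if $\mu$ has an exponential moment and $\E\xi_0^3=0$. A coupling with the rate of Theorem \ref{thm:p}(i) exists if and only if $\E|\xi_0|^p<\infty$ and, in case $p\ge p_H$, also $\E\xi_0^3=0$.
\end{Cor}

One point is left open. For skewed laws with $p_H$ moments we find the optimal exponent $(2H-1)/4$, but not the optimal power of the logarithm.

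The next corollary settles the conjecture of Szabados. The power $N^{-H}$ can be attained, with a new embedding. The rate $N^{-H}\log N$ cannot be attained by any embedding, since $H+1/2>1$.

\begin{Cor}
Let $\mu$ be as in Theorem \ref{thm:exp}. One can define $B_H$ and copies $S^{(N)}$ of $S$, $N=2,4,8,\dots$, on the same space so that, almost surely,
\[
\sup_{t\in[0,1]}\big|N^{-H}S^{(N)}_{\lfloor Nt\rfloor}-B_H(t)\big|=O\big(N^{-H}(\log N)^{H+1/2}\big).
\]
If $\mu$ is not Gaussian, then, whatever the copies, the $O$ cannot be replaced by $o$, even along a deterministic subsequence.
\end{Cor}

\begin{proof}
Given $B_H$, couple $S^{(N)}$ with the FBM $N^HB_H(\cdot/N)$ as in Theorem \ref{thm:exp}(ii). The Borel--Cantelli lemma gives the bound at the points $n/N$. Between these points the oscillation of $B_H$ is $O(N^{-H}\sqrt{\log N})$. The last assertion follows from Theorem \ref{thm:low}(i).
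\end{proof}

Let us describe the strategy for the upper bounds. The innovations are grouped in blocks, whose length is of order $\log n$ in Theorem \ref{thm:exp}. The details inside the blocks are small enough to be left uncoupled. The law of a block sum is replaced by its convolution with a Meyer scaling function. We show that this replacement cannot be detected once a small noise is added to the partial sums, and this removes the rounding errors in (a). The filtered sums are then coupled with Gaussian ones along the Haar tree: by quantiles at the intermediate levels, and exactly, with high probability, at the coarse levels. This construction succeeds with positive probability, and a zero-one law disposes of (b).

Several tools are borrowed. Conditional quantile coupling along a dyadic tree is the method of \cite{KMT}. The gain in quantile inequalities when the third moment vanishes is discussed by Mason and Zhou \cite{MZ}. Conditions on the cumulant function like the one below were used by Sakhanenko and Zaitsev, see \cite{Za}. Comparison of dyadic splittings in total variation is familiar from Le Cam theory \cite{BCLZ}.

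We first reduce everything to the FARIMA weights. For $t,k\in\Z$ and a sequence $x=(x_k)_{k\in\Z}$, let
\[
w_t(k):=A^\circ_{t-k}-A^\circ_{-k},\qquad F_t(x):=\sum_{k\in\Z}w_t(k)x_k,
\]
whenever the series converges. Let $g_k:=W(k)-W(k-1)$. By Appendix \ref{app:coup}, any coupling of $\xi$ with $g$, or with $B_H$, extends to a coupling of $\xi$ with $W$.

\begin{Lemma}\label{lem:red}
One has $S_n=F_n(\xi)+U_n-U_0$ and $B_H(n)=F_n(g)+U'_n-U'_0$, where $U$ and $U'$ are stationary and square integrable, and $U'$ is Gaussian. If $\E|\xi_0|^p<\infty$ with $p>2$, then $U_n=o(n^{1/p})$ almost surely. If $\mu$ has an exponential moment, then
\[
\PP\Big(\max_{0\le n\le N}|U_n|>C\log N\Big)\le CN^{-2}.
\]
The last bound always holds for $U'$.
\end{Lemma}

\begin{proof}
Take $U_n:=\sum_k(A_{n-k}-A^\circ_{n-k})\xi_k$ and $U'_n:=\int u(n-x)\,dW(x)$, where $u(y):=y_+^\delta-A^\circ_{\lfloor y\rfloor}$. Here $A-A^\circ\in\ell^2(\Z)$ and $u\in L^2(\R)$. The variable $U_0$ inherits from $\mu$ a moment of order $p$, by the Marcinkiewicz--Zygmund inequality, or an exponential moment, by independence. The bounds follow from stationarity, a union bound and the Borel--Cantelli lemma.
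\end{proof}

We write $\widehat\nu(\theta):=\int e^{i\theta x}\nu(dx)$. Let $\phi$ be a Meyer scaling function and $\chi(\theta):=\widehat\phi(4\pi\theta/3)$. Thus $\chi$ is smooth and even, takes values in $[0,1]$, equals $1$ on $[-1/2,1/2]$ and vanishes outside $[-1,1]$.

\begin{Def}
Let $0<\lambda\le1$. A law $\nu$ with mean $0$ and variance $1$ is \emph{$\lambda$-regular} if $\Lambda(z):=\log\int e^{zx}\nu(dx)$ is analytic in a neighborhood of the disc $|z|\le2\lambda$, and $|\Lambda''-1|\le1/10$ on this disc. For an integer $\ell\geq 1$, the \emph{low frequency part} of the convolution power $\nu^{*\ell}$ is the real integrable function $q_\ell$ defined by
\[
\widehat q_\ell(\theta):=\widehat\nu(\theta)^\ell\,\chi(\theta/\lambda).
\]
\end{Def}

The function $q_\ell$ need not be positive. The next lemma shows that it is extremely close to a density with an almost quadratic logarithm.

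\begin{Lemma}\label{lem:proxy}
There are universal constants $K\ge400$ and $C_0$ with the following property. Let $\nu$ be $\lambda$-regular with third moment $\kappa$, and let $r\ge1$. For each $\ell\ge Kr\lambda^{-2}$ one has
\[
\epsilon_\ell:=C_0\Big(|\kappa|\sqrt{r/\ell}+\frac{r}{\lambda^2\ell}\Big)\le\frac12,
\]
and there is a probability density $f_\ell=e^{-V}$, with $V$ of class $C^1$ and piecewise $C^2$, such that
\begin{gather}
|\ell\,V''-1|\le\epsilon_\ell,\qquad \sqrt\ell\,|V'(0)|\le\epsilon_\ell,\label{eq:curv}\\
\|f_\ell-q_\ell\|_1\le C_02^{-10r},\qquad\|f_\ell*f_\ell-f_{2\ell}\|_1\le C_02^{-10r}.\label{eq:L1}
\end{gather}
\end{Lemma}

\begin{proof}
All constants in this proof are universal. We multiply the space variable by $\lambda$, and set $v:=\ell\lambda^2\ge Kr$ and $\Psi(z):=\lambda^{-2}\Lambda(\lambda z)$. Then $|\Psi''-1|\le1/10$ for $|z|\le2$, and $\kappa':=\Psi'''(0)=\lambda\kappa$ is bounded by Cauchy's estimate. The function $q_\ell$ becomes the entire function
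\[
q(x)=\frac1{2\pi}\int_{-1}^1e^{v\Psi(i\theta)-i\theta x}\chi(\theta)\,d\theta .
\]
For real $\theta$, and for $z$ and $z+i\theta$ in the disc, Taylor's formula gives
\begin{equation}\label{eq:tay}
\re\big(\Psi(z+i\theta)-\Psi(z)-i\theta\Psi'(z)\big)\le-0.45\,\theta^2 .
\end{equation}

\emph{A saddle point formula.} Let $c_0:=1/200$, and let $u$ be complex with $|u|\le c_0$. By the contraction principle, the equation $\Psi'(\tau)=u$ has a solution $\tau=\tau(u)$, analytic in $u$, with $|\tau|\le|u|/0.9$. Let $\Psi^*(u):=u\tau-\Psi(\tau)$. Then $(\Psi^*)'=\tau$, $(\Psi^*)''=1/\Psi''(\tau)$ and $|\Psi^*|\le c_0^2$.

In the integral for $q(vu)$, put $z=i\theta$ and replace the segment $[-i/2,i/2]$, on which $\chi=1$, by its translate by $\tau$. By \eqref{eq:tay} at the point $0$, one has $\re(\Psi(z)-zu)\le-1/10$ on the two connecting segments and on the part $1/2\le|\theta|\le1$. These pieces contribute $O(e^{-v/10})$. On the translated segment the exponent is
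\[
-v\Psi^*(u)+v\big(\Psi(\tau+i\theta)-\Psi(\tau)-i\theta u\big).
\]
The bracket equals $-\Psi''(\tau)\theta^2/2+O(|\theta|^3)$. Both the bracket and this quadratic term have real part at most $-0.45\theta^2$. Hence, uniformly in $|u|\le c_0$,
\begin{equation}\label{eq:saddle}
q(vu)=\big(2\pi v\,\Psi''(\tau)\big)^{-1/2}e^{-v\Psi^*(u)}\big(1+O(v^{-1/2})\big).
\end{equation}
For large $K$ we can take logarithms, and $V_0:=-\log q$ satisfies
\[
V_0(vu)=\tfrac12\log(2\pi v)+v\Psi^*(u)+\tfrac12\log\Psi''(\tau(u))+h(u),
\]
with $h$ analytic and $|h|\le Cv^{-1/2}$. Cauchy's estimates then give, for real $|x|\le c_0v/2$,
\begin{equation}\label{eq:V0}
|vV_0''(x)-1|\le C\Big(\frac{|\kappa'x|}v+\frac{x^2}{v^2}+\frac1v\Big),\qquad\sqrt v\,|V_0'(0)|\le C\Big(\frac{|\kappa'|}{\sqrt v}+\frac1v\Big).
\end{equation}

\emph{The tails of $q$.} Let $b:=10\sqrt{vr}$, which is at most $c_0v/2$ for large $K$. For real $|x|\le c_0v$, \eqref{eq:saddle} gives $|q(x)|\le Cv^{-1/2}e^{-x^2/(3v)}$. For $x\ge c_0v$, integrate twice by parts in the definition of $q$, and then translate the segment $[-i/2,i/2]$ by $c_0$. On the new segment,
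\[
\re(v\Psi(z)-zx)\le0.55c_0^2v-c_0x\le-0.45c_0^2v,
\]
and on the other pieces this quantity is at most $-v/10$. Thus $|q(x)|\le Cv^2e^{-cv}x^{-2}$. The case $x\le-c_0v$ is symmetric. For large $K$ we obtain $\int_{|x|>b}|q|\le C2^{-10r}$.

\emph{The density.} Let $V_1$ be the $C^1$ function which equals $V_0$ on $[-b,b]$ and has second derivative $1/v$ elsewhere. By \eqref{eq:V0}, both $|vV_1''-1|$ and $\sqrt v|V_1'(0)|$ are at most $C(|\kappa'|\sqrt{r/v}+r/v)$. This quantity is of the form $\epsilon_\ell$, and it is at most $1/2$ for large $K$. Consequently
\[
e^{-V_1(x)}\le Cv^{-1/2}\exp\Big(\frac{|x|}{2\sqrt v}-\frac{x^2}{4v}\Big),
\]
so that $\int_{|x|>b}e^{-V_1}\le C2^{-10r}$ and $\|e^{-V_1}-q\|_1\le C2^{-10r}$. Since $\int q=1$, normalizing $e^{-V_1}$ and undoing the change of scale gives \eqref{eq:curv} and the first bound in \eqref{eq:L1}.

Finally, in the rescaled variable, $q_\ell*q_\ell-q_{2\ell}$ has Fourier transform $e^{2v\Psi(i\theta)}(\chi^2-\chi)(\theta)$. It is supported in $1/2\le|\theta|\le1$, where it is $O(ve^{-v/5})$ together with its derivative. The inequality $\|D\|_1\le C(\|\widehat D\|_2+\|\widehat D'\|_2)$ and the first bound in \eqref{eq:L1} yield the second one.
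\end{proof}

\begin{Lemma}\label{lem:split}
In the setting of Lemma \ref{lem:proxy}, let $Y',Y''$ be independent with density $f_\ell$.
\begin{itemize}
\item[(i)] There is a Borel function $T_\ell(s,y)$, odd in $y$, such that $T_\ell(s,\cdot)$ maps $\mathcal N(0,1)$ to the conditional law of $Y'-Y''$ given $Y'+Y''=s$, and
\[
|T_\ell(s,y)-\sqrt{2\ell}\,y|\le\epsilon_\ell\sqrt{2\ell}\,|y|\quad\text{for all }s,y\in\R.
\]
\item[(ii)] For all $n\ge1$, one has $\tv\big(f_\ell^{\otimes n},\mathcal N(0,\ell)^{\otimes n}\big)\le C\epsilon_\ell\sqrt n$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) The conditional density is proportional to $e^{-Q}$, where $Q(y):=V(\frac{s+y}2)+V(\frac{s-y}2)$. This function is even and $|2\ell Q''-1|\le\epsilon_\ell$. Hence the ratio of $e^{-Q}$ to the density of $\mathcal N(0,2\ell/(1-\epsilon_\ell))$ decreases with $|y|$, and its ratio to the density of $\mathcal N(0,2\ell/(1+\epsilon_\ell))$ increases with $|y|$. The absolute values of the three variables are therefore stochastically ordered. So the increasing rearrangement $T_\ell(s,\cdot)$ is odd, and $T_\ell(s,y)/(\sqrt{2\ell}\,y)$ lies between $(1+\epsilon_\ell)^{-1/2}$ and $(1-\epsilon_\ell)^{-1/2}$.

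(ii) Let $X:=Y'/\sqrt\ell$, with density $e^{-\widetilde V}$. By \eqref{eq:curv}, $|\widetilde V'(x)-x|\le\epsilon_\ell(1+|x|)$. Since $\E[X\widetilde V'(X)]=1$, this gives $\E X^2\le C$. By the Gaussian logarithmic Sobolev inequality, the relative entropy of the law of $X$ with respect to $\mathcal N(0,1)$ is at most $\frac12\E(\widetilde V'(X)-X)^2\le C\epsilon_\ell^2$. Entropy is additive over products, and Pinsker's inequality concludes.
\end{proof}

\section{Proof of Theorem \ref{thm:exp}}\label{sec:exp}

We carry out the construction in a setting which also covers Theorem \ref{thm:p}. At distance about $2^r$ from the origin, $\mu$ will be replaced by a regular law $\mu_r$.

\begin{Def}\label{def:adm}
For $r\ge r_*\geq 1$, let $\mu_r$ be a $\lambda_r$-regular law with third moment $\kappa_r$. Let $m_r$ and $\ell_r$ be the smallest powers of $2$ such that
\begin{equation}\label{eq:ml}
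m_r\ge Kr\lambda_r^{-2},\qquad\ell_r\ge\max\big(|\kappa_r|\,2^{r/2}r^{7/2},\ (2^rm_r^2r^6)^{1/3}\big).
\end{equation}
The family is \emph{admissible} if $\sum_r2^r\tv(\mu_r,\mu)<\infty$ and, for all $r\ge r_*$,
\[
\lambda_{r+1}\le\lambda_r,\qquad m_r\le m_{r+1}\le2m_r,\qquad m_r\le\ell_r\le2^{r-5}.
\]
For $R\ge r_*$ we then set
\begin{equation}\label{eq:E}
\mathcal E_R^2:=R\,m_R^{2H}+R\sum_{r\ge r_*}\min(1,4^{R-r})\,r\,\kappa_r^2\,\ell_r^{2\delta}.
\end{equation}
The series converges, because $|\kappa_r|\le2^{r/2}$ and $\ell_r\le2^r$.
\end{Def}

\begin{Prop}\label{prop:main}
Fix an admissible family. For $r_0\ge r_*$ and $t\ge1$, let $R(t)$ be the smallest integer $R\ge r_0$ with $2^R\ge t$. There is a coupling of $\xi$ and $g$ such that
\[
|F_t(\xi)-F_t(g)|\le C\,\mathcal E_{R(t)}\quad\text{for all integers }t\ge1,
\]
outside an event of probability at most $Cr_0^{-2}+2\sum_{r\ge r_0}2^r\tv(\mu_r,\mu)$. The constant $C$ does not depend on $r_0$.
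\end{Prop}

Fix $r_0$. Cut $\{1,2,\dots\}$ into consecutive \emph{segments} $J_r^+$ of length $2^r$, $r\ge r_0$, and let $J_r^-:=1-J_r^+$. These segments partition $\Z$. Cut each $J_r^\pm$ into \emph{blocks} of length $m_r$. In these two segments, $q_\ell$, $f_\ell$, $T_\ell$ and $\epsilon_\ell=\epsilon_{r,\ell}$ denote the objects of Section \ref{sec:main} for $\nu=\mu_r$, $\lambda=\lambda_r$ and this value of $r$. By \eqref{eq:ml},
\begin{equation}\label{eq:eps}
\epsilon_{r,\ell}^2\le C\Big(\frac{r\kappa_r^2}\ell+\frac{m_r^2}{\ell^2}\Big),\qquad\frac{2^r}{\ell_r}\,\epsilon_{r,\ell_r}^2\le Cr^{-6}.
\end{equation}

In each segment, independently of the others, we attach two variables $\zeta_I$ and $G_I$ to every dyadic subinterval $I$ with $m_r\le|I|\le\ell_r$. At the coarsest level $|I|=\ell_r$, the $\zeta_I$ are i.i.d.\ with density $f_{\ell_r}$, the $G_I$ are i.i.d.\ with law $\mathcal N(0,\ell_r)$, and the two vectors are maximally coupled. An interval $I$ of length $2\ell$, with halves $I'$ and $I''$, is then split by means of a new independent standard Gaussian variable $\eta_I$:
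\[
\zeta_{I'},\,\zeta_{I''}:=\tfrac12\big(\zeta_I\pm T_\ell(\zeta_I,\eta_I)\big),\qquad G_{I'},\,G_{I''}:=\tfrac12\big(G_I\pm\sqrt{2\ell}\,\eta_I\big).
\]
The detail coefficient of the error is $e_I:=T_\ell(\zeta_I,\eta_I)-\sqrt{2\ell}\,\eta_I$.

\begin{Lemma}\label{lem:tree}
In each segment of length $2^r$ the following hold.
\begin{itemize}
\item[(i)] With probability at least $1-Cr^{-3}$, one has $\zeta_I=G_I$ for all $I$ of length $\ell_r$.
\item[(ii)] On the blocks, the $G_I$ are i.i.d.\ with law $\mathcal N(0,m_r)$. The joint law of the $\zeta_I$ is within $C2^{-9r}$, in total variation, of that of i.i.d.\ variables with density $f_{m_r}$.
\item[(iii)] For all real numbers $d_I$,
\[
\E\exp\Big(\sum_Id_Ie_I\Big)\le\exp\Big(\sum_\ell\ell\,\epsilon_{r,\ell}^2\sum_{|I|=2\ell}d_I^2\Big),
\]
where $\ell$ runs over the powers of $2$ with $m_r\le\ell<\ell_r$.
\end{itemize}
\end{Lemma}

\begin{proof}
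Part (i) follows from Lemma \ref{lem:split}(ii) and \eqref{eq:eps}. In (ii) the Gaussian statement is clear. Splitting a variable of density $f_\ell*f_\ell$ produces two independent variables of density $f_\ell$. By \eqref{eq:L1}, each splitting therefore adds at most $C2^{-10r}$ to the total variation distance, and there are fewer than $2^r$ splittings.

For (iii), condition on the coarser levels. The $e_I$ with $|I|=2\ell$ are then independent and symmetric, and $|e_I|\le\epsilon_{r,\ell}\sqrt{2\ell}\,|\eta_I|$. The conditional expectation of $e^{d_Ie_I}$ is thus at most $\E\cosh(d_I\epsilon_{r,\ell}\sqrt{2\ell}\,\eta_I)=\exp(d_I^2\ell\epsilon_{r,\ell}^2)$. It remains to iterate, from the finest level to the coarsest.
\end{proof}

The true block sums may be lattice valued, and then they are far from the $\zeta_I$ in total variation. The next lemma shows that a noise added to the \emph{partial sums} hides the difference. It matters that this noise does not accumulate.

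\begin{Lemma}\label{lem:noise}
Number the blocks of one half-line $i=1,2,\dots$, starting from the origin. If block $i$ lies in a segment of length $2^r$, set $m(i):=m_r$, $\nu_i:=\mu_r^{*m_r}$ and $f^{(i)}:=f_{m_r}$. Let the variables $X_i$ and $\omega_i$ be independent, with $\omega_i\sim\mathcal N(0,m(i))$, and set
\begin{equation}\label{eq:Y}
Y_i:=X_1+\dots+X_i+\omega_i .
\end{equation}
The two laws of $(Y_i)_{i\ge1}$ obtained by taking $X_i\sim\nu_i$ for all $i$, and $X_i\sim f^{(i)}$ for all $i$, are within $C2^{-9r_0}$ in total variation.
\end{Lemma}

\begin{proof}
Let $P_j$ be the law of $(Y_i)_{i\geq 1}$ when $X_i\sim\nu_i$ for $i\le j$ and $X_i\sim f^{(i)}$ for $i>j$. The second law of the statement is $P_0$, and the first one agrees with $P_j$ on the first $j$ coordinates. It suffices to prove that $\tv(P_j,P_{j-1})\le C2^{-10r}$ when block $j$ lies in a segment of length $2^r$.

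The sequence $(Y_i)$ is a function of the pair $(X_j+\omega_j,X_j+X_{j+1})$ and of other variables, which are independent of this pair and have the same law in both cases. The law of the pair is a bilinear function, of norm at most $1$, of the laws of $X_j$ and $X_{j+1}$. By \eqref{eq:L1} we may replace $f^{(j)}$ and $f^{(j+1)}$ by the low frequency parts $q^{(j)}$ and $q^{(j+1)}$ of $\nu_j$ and $\nu_{j+1}$, at the cost $C2^{-10r}$. The difference of the two laws of the pair then becomes the function $D$ on $\R^2$ given by
\[
\widehat D(\theta_1,\theta_2)=\widehat\nu_j(\theta_1+\theta_2)\Big(1-\chi\Big(\frac{\theta_1+\theta_2}{\lambda_r}\Big)\Big)\,e^{-m_r\theta_1^2/2}\;\widehat{q^{(j+1)}}(\theta_2).
\]
This vanishes unless $|\theta_1+\theta_2|\ge\lambda_r/2$, which implies $|\theta|^2\ge\lambda_r^2/8$.

Consider derivatives of order at most $2$. Those of the product of the first two factors are $O(m_r)$, and those of the third factor are $O(m_re^{-0.45m_r\theta_1^2})$. By \eqref{eq:tay}, and since $m_r\le m(j+1)\le2m_r$, those of the last factor are $O(m_r^2e^{-0.45m_r\theta_2^2})$. The Cauchy--Schwarz inequality and Plancherel's formula give
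\[
\|D\|_1\le C\sum_{|\alpha|\le2}\|\partial^\alpha\widehat D\|_2\le Cm_r^4\,e^{-m_r\lambda_r^2/40}\le C2^{4r}e^{-Kr/40}\le C2^{-10r}.\qedhere
\]
\end{proof}

We also need to know how much each level weighs in $F_t$. Let
\[
\osc_\ell(t,k):=\max_{|j|\le3\ell}|w_t(k+j)-w_t(k)|,\qquad O_{r,\ell}(t):=\sum_{k\in J_r^+\cup J_r^-}\osc_\ell(t,k)^2 .
\]

\begin{Lemma}\label{lem:var}
Let $t\ge1$ and $R=R(t)$. Then
\begin{gather}
\osc_{m_r}(t,k)\le C\lambda_r\,m_R^HR^{-1/2}\quad\text{for all }r\ge r_0\text{ and }k\in J_r^\pm,\label{eq:v1}\\
\sum_{r\ge r_0}O_{r,m_r}(t)\le Cm_R^{2H},\label{eq:v2}\\
\sum_{r\ge r_0}\ \sum_{m_r\le\ell<\ell_r}\epsilon_{r,\ell}^2\,O_{r,\ell}(t)\le C\mathcal E_R^2/R,\label{eq:v3}
\end{gather}
where $\ell$ runs over powers of $2$.
\end{Lemma}

\begin{proof}
Let $\ell\le2^{r-5}$ and $k\in J_r^\pm$. If $r>R+3$, then $|k|\ge2^{r-1}\ge\max(4t,6\ell)$ and \eqref{eq:w3} applies. Otherwise we use \eqref{eq:w2}. In both cases,
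\begin{equation}\label{eq:seg}
\osc_\ell(t,k)\le C\ell^\delta\min(1,2^{R-r}),\qquad O_{r,\ell}(t)\le C\ell^{2H}\min(1,4^{R-r}).
\end{equation}
Recall that $\lambda_r\ge\sqrt{r/m_r}$, and that $m_r\le2^{r-R}m_R$ for $r\ge R$. For $r\le R$ we have $m_r^\delta\le m_R^\delta\le\lambda_Rm_R^HR^{-1/2}$ and $\lambda_R\le\lambda_r$. For $r>R$ we have $2^{R-r}m_r^\delta\le\lambda_r2^{R-r}m_r^Hr^{-1/2}\le\lambda_rm_R^HR^{-1/2}$. This proves \eqref{eq:v1}.

Next we claim that
\begin{equation}\label{eq:claim}
\sum_{r\ge r_0}\ \sum_{m_r\le\ell\le\ell_r}\frac{m_r^2}{\ell^2}\,O_{r,\ell}(t)\le Cm_R^{2H}.
\end{equation}
For $r\le R$, bound $m_r^2/\ell^2$ by $\min(1,m_R^2/\ell^2)$ and sum over $r$ first, using \eqref{eq:w2}. This gives $C\sum_\ell\ell^{2H}\min(1,m_R^2/\ell^2)\le Cm_R^{2H}$. By \eqref{eq:seg}, the terms with $r>R$ give at most $C\sum_{r>R}4^{R-r}m_r^{2H}\le Cm_R^{2H}$. Both estimates use $H<1$.

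The terms $\ell=m_r$ of \eqref{eq:claim} give \eqref{eq:v2}. In view of \eqref{eq:eps}, the bound \eqref{eq:v3} follows from \eqref{eq:claim} and from $\sum_{\ell\le\ell_r}\ell^{-1}O_{r,\ell}(t)\le C\ell_r^{2\delta}\min(1,4^{R-r})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
We start from the variables $\zeta_I$, $G_I$, $\eta_I$ and enlarge the space as in Appendix \ref{app:coup}. Let $g$ be an i.i.d.\ standard Gaussian sequence whose block sums are the $G_I$. On each half-line, form the sequence \eqref{eq:Y} from the $\zeta_I$ of the blocks and an independent noise $\omega'$. By Lemmata \ref{lem:tree}(ii) and \ref{lem:noise}, we can define a sequence $\xi'$ of independent variables, with law $\mu_r$ on $J_r^\pm$, and a noise $\omega$ independent of $\xi'$, with the following property. Outside an event of probability $C2^{-9r_0}$, the block sums of $\xi'$ and the noise $\omega$ produce the same two sequences \eqref{eq:Y}. Finally we couple $\xi$ maximally with $\xi'$.

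Let $\Omega_0$ be the event on which these sequences agree, $\xi=\xi'$, and the equalities of Lemma \ref{lem:tree}(i) hold in all segments. Its complement has probability at most $Cr_0^{-2}+2\sum_{r\ge r_0}2^r\tv(\mu_r,\mu)$.

Fix $t\ge1$ and let $R=R(t)$. Denote by $\bar w(I)$ the average of $w_t$ over an interval $I$, and by $\bar w_i$ its average over block $i$ of a half-line. For $k$ in block $i$, set $c_k:=w_t(k)-\bar w_i$. For a split interval $I$, set $d_I:=\frac12(\bar w(I')-\bar w(I''))$. The definition of the splitting gives
\[
\bar w(I')(\zeta_{I'}-G_{I'})+\bar w(I'')(\zeta_{I''}-G_{I''})=\bar w(I)(\zeta_I-G_I)+d_Ie_I .
\]
On $\Omega_0$, the sum of $\xi$ over block $i$ exceeds the corresponding $\zeta_I$ by $(\omega'_i-\omega_i)-(\omega'_{i-1}-\omega_{i-1})$, where $\omega_0=\omega_0'=0$. Summing by parts, we obtain almost surely on $\Omega_0$ the expansion
\begin{equation}\label{eq:expansion}
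F_t(\xi)-F_t(g)=\sum_kc_k(\xi'_k-g_k)+\sum_i(\bar w_i-\bar w_{i+1})(\omega_i'-\omega_i)+\sum_Id_Ie_I,
\end{equation}
where the second sum runs over both half-lines. The series are summed segment by segment. The five series in $\xi'$, $g$, $\omega'$, $\omega$ and $e$ converge almost surely, since each has independent centered terms whose total variance is bounded below. By \eqref{eq:w1}, the boundary term at the end of $J_r^\pm$ has $L^2$ norm at most $Ct\,2^{r(\delta-1)}\sqrt{m_r}\le Ct\,2^{r(\delta-1/2)}$, so it tends to $0$ almost surely.

We now estimate the five series separately. If $k\in J_r^\pm$ lies in block $i$, then $|c_k|\le\osc_{m_r}(t,k)$ and $|\bar w_i-\bar w_{i+1}|\le2\,\osc_{m_r}(t,k)$. By \eqref{eq:v2}, the series in $g$, $\omega$ and $\omega'$ are Gaussian with variance at most $Cm_R^{2H}\le C\mathcal E_R^2/R$.

Let $\theta:=\pm c\sqrt R\,m_R^{-H}$. For small $c$, \eqref{eq:v1} gives $|\theta c_k|\le\lambda_r$ on $J_r^\pm$. By the regularity of $\mu_r$ and \eqref{eq:v2},
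\[
\E\exp\Big(\theta\sum_kc_k\xi_k'\Big)\le\exp\Big(\theta^2\sum_kc_k^2\Big)\le e^{CR}.
\]

If $|I|=2\ell$, Jensen's inequality gives $\ell d_I^2\le\sum_{k\in I'}\osc_\ell(t,k)^2$. By Lemma \ref{lem:tree}(iii) and \eqref{eq:v3}, for all real $\theta$,
\[
\E\exp\Big(\theta\sum_Id_Ie_I\Big)\le\exp\big(C\theta^2\mathcal E_R^2/R\big).
\]

By Markov's inequality, each of the five series is at most $C\mathcal E_R$ in absolute value, outside an event of probability $2^{-3R}$, provided that $C$ is large. At most $2^R$ integers $t\geq 1$ satisfy $R(t)=R$. Hence these exceptional events have total probability at most $C4^{-r_0}$.
\end{proof}

The next step overcomes obstacle (b).

\begin{Cor}\label{cor:as}
For every admissible family there is a coupling of $\xi$ and $g$ such that, almost surely, $F_t(\xi)-F_t(g)=O(\mathcal E_{\lceil\log_2t\rceil})$ as $t\to+\infty$.
\end{Cor}

\begin{proof}
Let $\mathcal R$ be the Borel set of pairs of sequences $(x,y)$ for which all the series $F_t(x)$ and $F_t(y)$ converge and the stated bound holds. A permutation of finitely many terms of $x$ changes $F_t(x)$ by a fixed finite linear combination of differences $w_t(k)-w_t(k')$. These are bounded in $t$ by \eqref{eq:w2}, and $\mathcal E_R\ge1$. So $\mathcal R$ is invariant under finite permutations of $x$ and of $y$, separately. Proposition \ref{prop:main}, with $r_0$ large, provides a coupling under which $\mathcal R$ has positive probability. Lemma \ref{lem:01} concludes.
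\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:exp}]
Since $\mu$ has an exponential moment, it is $\lambda$-regular for some $\lambda>0$. Take $\mu_r=\mu$ and $\lambda_r=\lambda$. Then $\kappa_r=0$ and $m_r$ is of order $r$. The family is admissible for large $r_*$, and $\mathcal E_R\le CR^{H+1/2}$. Part (i) follows from Corollary \ref{cor:as} and Lemma \ref{lem:red}. For $N=2^r$ with $r\ge r_*$, part (ii) follows from Lemma \ref{lem:red} and Proposition \ref{prop:main} with $r_0=r$. The smaller values of $r$ are covered by increasing $C$.
\end{proof}

\section{Proof of Theorem \ref{thm:p}}\label{sec:p}

We have to truncate $\mu$. Recentering the truncated variables would create a drift, which obstacle (a) does not allow. We therefore restore the first two moments by a change which is small in total variation. Let $s(M):=\E[\xi_0^2\ind_{|\xi_0|>M}]$, so that $s(M)\le CM^{2-p}$.

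\begin{Lemma}\label{lem:trunc}
For $M\ge2$ there is a law $\nu$ on $[-M,M]$, with mean $0$ and variance $1$, such that $\tv(\nu,\mu)\le3s(M)/M^2$ and $\int|x|^pd\nu\le C$. Its third moment is $O(M^{3-p})$ if $p\le3$ or if $\E\xi_0^3=0$, and it is $O(1)$ if $p\ge3$.
\end{Lemma}

\begin{proof}
Write $s=s(M)$ and $\alpha:=\PP(|\xi_0|>M)\le s/M^2$, and set
\[
\vartheta:=\frac{M^2-1}{M^2-1+s-\alpha M^2}\in(0,1],\qquad\rho:=1-\vartheta(1-\alpha)\le\frac{3s}{M^2}.
\]
Let $\nu$ be the sum of $\vartheta\mu|_{[-M,M]}$ and of two atoms at $\pm M$ with total mass $\rho$. Its second moment is $\vartheta(1-s)+\rho M^2=1$. This identity gives $\rho M\ge\vartheta s/M\ge\vartheta\,|\E[\xi_0\ind_{|\xi_0|\le M}]|$, so the mass $\rho$ can be shared between the two atoms so as to make the mean $0$. Clearly $\tv(\nu,\mu)\le\rho$. The bounds on the moments follow from $\rho\le CM^{-p}$ and, when $p\ge3$, from $\E[|\xi_0|^3\ind_{|\xi_0|>M}]\le CM^{3-p}$.
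\end{proof}

\begin{Lemma}\label{lem:admp}
There are numbers $M_r=\sigma_r2^{r/p}$, with $\sigma_r\to0$ and $\sigma_{r+1}/\sigma_r\to1$, such that the following holds. If $\mu_r$ is the law of Lemma \ref{lem:trunc} for $M=M_r$, and
\[
\lambda_r:=\frac{p-2}{8p}\,\frac r{M_r},
\]
then the family $(\mu_r,\lambda_r)_{r\ge r_*}$ is admissible for large $r_*$.
\end{Lemma}

\begin{proof}
If $\sigma_r$ is any positive constant, then $\sum_r2^rs(M_r)/M_r^2<\infty$, by Fubini's theorem and because $p>2$. By a diagonal argument, this remains true for some nonincreasing sequence $\sigma_r'\to0$ in $(0,1]$. Take $\sigma_r:=\max_{1\le j\le r}(j/r)\sigma_j'$. Then $\sigma_r\ge\sigma_r'$, $\sigma_r\to0$ and $\frac r{r+1}\sigma_r\le\sigma_{r+1}\le\sigma_r$. As $s(M)/M^2$ is nonincreasing, we get $\sum_r2^r\tv(\mu_r,\mu)<\infty$.

Let $L(z):=\int e^{zx}d\mu_r$ and $|z|\le2\lambda_r$. Treating separately $|x|\le\sqrt{M_r}$ and $|x|>\sqrt{M_r}$, we find
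\[
|L''(z)-1|\le\int x^2|e^{zx}-1|\,d\mu_r\le e^{2\lambda_r\sqrt{M_r}}-1+Ce^{(p-2)r/(4p)}M_r^{-(p-2)/2}.
\]
The right-hand side tends to $0$, because $M_r=2^{r(1/p+o(1))}$ and $1/4<(\log2)/2$. Since $\lambda_r\to0$, we also have $L'\to0$ and $L\to1$ uniformly on this disc. Thus $\mu_r$ is $\lambda_r$-regular for large $r$.

Next, $\lambda_r/\lambda_{r+1}\to2^{1/p}$, and the ratio of two consecutive values of $r\lambda_r^{-2}$ tends to $2^{2/p}\in(1,2)$. So $\lambda_{r+1}\le\lambda_r$ and $m_r\le m_{r+1}\le2m_r$ for large $r$. Finally,
\begin{equation}\label{eq:mr}
m_r\le CM_r^2/r\le C2^{2r/p},\qquad|\kappa_r|\le C2^{r\max(0,\,3/p-1)}.
\end{equation}
Since $2/p<1$ and $3/p-1<1/2$, this gives $m_r\le\ell_r\le2^{r-5}$ for large $r$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:p}]
In (ii) we may assume that $p=p_H$. The remainders in Lemma \ref{lem:red} are $o(n^{1/p})$, hence negligible. By Corollary \ref{cor:as}, it only remains to estimate $\mathcal E_R$ for the family of Lemma \ref{lem:admp}. By \eqref{eq:mr}, the square root of the first term of \eqref{eq:E} is at most
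\[
CM_R^{2H}R^{1/2-H}=o\big(2^{2HR/p}R^{1/2-H}\big).
\]
The second term is negligible as soon as
\begin{equation}\label{eq:negl}
|\kappa_r|\,\ell_r^\delta\le C2^{\alpha r}\quad\text{for some }0<\alpha<2H/p,
\end{equation}
since its square root is then at most $CR2^{\alpha R}$. There are three cases.
\begin{itemize}
\item If $p\le3$ or $\E\xi_0^3=0$, then $|\kappa_r|\ell_r^\delta\le CM_r^{3-p}2^{\delta r}$. The inequality $3/p-1+\delta<2H/p$ is equivalent to $(p-2)(1-\delta)>0$. So \eqref{eq:negl} holds.
\item If $3<p\le8$, then $\kappa_r$ is bounded, and \eqref{eq:ml} and \eqref{eq:mr} give $\ell_r\le Cr^42^{r(p+4)/(3p)}$. The inequality $\delta(p+4)/(3p)<2H/p$ is equivalent to $\delta(p-2)<3$. So \eqref{eq:negl} holds again.
\item If $p>8$, then $\kappa_r$ is bounded and $\ell_r\le Cr^{7/2}2^{r/2}$. When $p<p_H$ we have $\delta/2<2H/p$, and \eqref{eq:negl} holds. When $p=p_H$, the square root of the second term is at most $CR^{1+7\delta/2}2^{\delta R/2}\le CR^32^{\delta R/2}$.
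\end{itemize}
As $\delta/2=(2H-1)/4=2H/p_H$, both parts of the theorem follow.
\end{proof}

\section{Proof of Theorem \ref{thm:low}}\label{sec:low}

For (i) and (ii) we recover local averages of the innovations from the walk, by fractional differencing, and we compare their empirical laws. Part (i) is the analogue of B\'artfai's bound \cite{Bar} for ordinary walks, and part (iii) that of Breiman's \cite{Bre}.

Fix a smooth function $\beta\ge0$, not identically $0$, with support in $(0,1)$. For an integer $\ell\geq 1$, set $\beta_k:=\beta(k/\ell)$ and
\[
Z_t(x):=\sum_k\beta_kx_{t+k},\qquad\beta_s^*:=\frac1{\Gamma(1+\delta)}\sum_{j\ge0}\gamma_j^{(-1-\delta)}\beta_{s+j}.
\]

\begin{Lemma}\label{lem:inv}
One has $\beta_s^*=0$ for $s\ge\ell$, and $|\beta_s^*|\le C\ell(\ell+|s|)^{-2-\delta}$ for all $s$. For $x=\xi$ and for $x=g$, almost surely, $Z_t(x)=\sum_s\beta_s^*F_{t+s}(x)$.
\end{Lemma}

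\begin{proof}
The first assertion is clear. For $s<-2\ell$, the bound follows from $|\gamma_j^{(-1-\delta)}|\le Cj^{-2-\delta}$. For $|s|\le2\ell$, two summations by parts give
\[
\Gamma(1+\delta)\,\beta_s^*=\sum_{0\le j\le3\ell}\gamma_j^{(1-\delta)}(\beta_{s+j}-2\beta_{s+j+1}+\beta_{s+j+2})=O(\ell^{1-\delta}\ell^{-2}).
\]
Since $\sum_j\gamma_j^{(-1-\delta)}=0$, we have $\sum_s\beta_s^*=0$. Together with $(1-z)^{1+\delta}(1-z)^{-1-\delta}=1$, this gives $\sum_s\beta_s^*w_{t+s}(k)=\beta_{k-t}$. By \eqref{eq:w1}, this series converges absolutely in $\ell^2(\Z)$ as a function of $k$, and the last assertion follows.
\end{proof}

\begin{Lemma}\label{lem:cmp}
Let $4\ell\le N$, $n_0:=\lfloor N/(4\ell)\rfloor$ and $t_j:=\lceil N/2\rceil+j\ell$. For every coupling and all $0\le j<n_0$,
\[
|Z_{t_j}(\xi)-Z_{t_j}(g)|\le C\ell^{-\delta}\Delta_N+\rho_j+\rho,
\]
where the nonnegative variables $\rho$ and $\rho_j$ satisfy
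\[
\E\rho\le C\ell N^{-1/2},\qquad\E\rho_j\le C\ell^{-\delta},\qquad\rho_j\le C\ell^{-\delta}\max_{0\le n\le N}(|U_n|+|U_n'|).
\]
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:inv}, the difference equals $\sum_{n\le N}\beta^*_{n-t_j}(F_n(\xi)-F_n(g))$, and $\sum_s|\beta_s^*|\le C\ell^{-\delta}$. By Lemma \ref{lem:red}, the terms with $n\ge0$ contribute at most $C\ell^{-\delta}\Delta_N+\rho_j$, where
\[
\rho_j:=\sum_{n=0}^N|\beta^*_{n-t_j}|\,\big(|U_n-U_0|+|U_n'-U_0'|\big).
\]
The other terms contribute at most $\rho:=C\ell\sum_{n<0}(N+|n|)^{-2-\delta}(|F_n(\xi)|+|F_n(g)|)$. By \eqref{eq:w1}, $\E\rho\le C\ell N^{H-1-\delta}=C\ell N^{-1/2}$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:low}]
The variables $Z_{t_j}(\xi)$, $0\le j<n_0$, are i.i.d., and so are the $Z_{t_j}(g)$. All the probability estimates below involve only the separate laws of $\xi$ and $W$, so they are uniform in the coupling.

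(i) Let $\Lambda(\theta):=\log\E e^{\theta\xi_0}$. Some cumulant of $\mu$ of order at least $3$ is non-zero, and $\int\beta^j>0$ for all $j\geq 1$. Hence we can fix $\theta>0$, so small that $\Lambda$ is analytic on $[0,2\theta\|\beta\|_\infty]$, for which
\[
d:=\int_0^1\Big(\Lambda(\theta\beta(u))-\tfrac12\theta^2\beta(u)^2\Big)du\ne0 .
\]
By Riemann approximation, $\log\E e^{\theta Z_0(\xi)}-\log\E e^{\theta Z_0(g)}=(d+o(1))\ell$. For $x=\xi$ and $x=g$ we have $\E e^{\theta Z_0(x)}\ge1$ and $\E e^{2\theta Z_0(x)}\le e^{C_1\ell}$, for a constant $C_1$. Take $\ell:=\lfloor(\log N)/(2C_1)\rfloor$. By Chebyshev's inequality,
\[
\log\Big(\frac1{n_0}\sum_je^{\theta Z_{t_j}(x)}\Big)-\log\E e^{\theta Z_0(x)}\longrightarrow0\quad\text{in probability}.
\]
The two empirical logarithms differ by at most $\theta\max_j|Z_{t_j}(\xi)-Z_{t_j}(g)|$. So this maximum is at least $|d|\ell/(2\theta)$, with probability tending to $1$. By Lemmata \ref{lem:red} and \ref{lem:cmp}, $(\rho+\max_j\rho_j)/\ell\to0$ in probability. Therefore $\Delta_N\ge c\ell^{1+\delta}$ with probability tending to $1$, which proves (i).

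(ii) Choose $\ell\to\infty$ such that $\ell=o(\sqrt N)$ and $\varrho_N=o(\ell^\delta)$. The third order expansion of the characteristic function of $\mu$ gives
\[
\E e^{iZ_0(\xi)/\sqrt\ell}=\exp\Big(-\frac1{2\ell}\sum_k\beta_k^2-\frac{i\,\E\xi_0^3}{6\ell^{3/2}}\sum_k\beta_k^3+o(\ell^{-1/2})\Big).
\]
Hence $|\E\sin(Z_0(\xi)/\sqrt\ell)|\ge c\ell^{-1/2}$ for large $\ell$, whereas $\E\sin(Z_0(g)/\sqrt\ell)=0$. The two corresponding empirical means have standard deviation at most $n_0^{-1/2}=o(\ell^{-1/2})$. As the sine is $1$-Lipschitz, we get, with probability tending to $1$,
\[
\frac1{n_0}\sum_j|Z_{t_j}(\xi)-Z_{t_j}(g)|\ge\frac c2 .
\]
By Lemma \ref{lem:cmp}, the expectation of $\rho+n_0^{-1}\sum_j\rho_j$ tends to $0$. Therefore $\Delta_N\ge c'\ell^\delta>\varrho_N$ with probability tending to $1$.

(iii) Let $x_n:=\log n$ in the first case and $x_n:=n^{1/p}$ in the second. The hypothesis means that $\sum_n\PP(|\xi_0|>ax_n)=\infty$ for every $a>0$. Let $\ell=\ell(n):=\lceil x_n^2/\log n\rceil$. Then $\ell\to\infty$ and $\ell=o(n)$, and the four quantities $\varrho_n$, $\varrho_{n+\ell}$, $x_n\ell^\delta$ and $\ell^H\sqrt{\log n}$ have the same order. By the Borel--Cantelli lemma,
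\begin{equation}\label{eq:incr}
B_H(n+\ell)-B_H(n)=O(\varrho_n)\quad\text{almost surely}.
\end{equation}
On the other hand, $S_{n+\ell}-S_n=A_{\ell-1}\xi_{n+1}+Q_n$, where $A_{\ell-1}\sim\ell^\delta$ and $Q_n$ is independent of $\xi_{n+1}$. Moreover $\|Q_n\|_2\le\|S_\ell\|_2\le C\ell^H=o(\varrho_n)$.

Let $E_n:=\{|\xi_{n+1}|>ax_n\}$ and $E_n':=E_n\cap\{|Q_n|\le\varrho_n\}$. Then $\PP(E_n')\sim\PP(E_n)$, and $\PP(E_n'\cap E_k')\le\PP(E_n)\PP(E_k)$ for $n\ne k$. Since $\sum_n\PP(E_n')=\infty$, the Kochen--Stone lemma \cite{KS} gives
\[
\PP(E_n'\text{ infinitely often})\ge\limsup_N\frac{\big(\sum_{n\le N}\PP(E_n')\big)^2}{\sum_{n,k\le N}\PP(E_n'\cap E_k')}=1 .
\]
As $a$ is arbitrary, $\limsup_n|S_{n+\ell}-S_n|/\varrho_n=\infty$ almost surely. Together with \eqref{eq:incr}, this proves (iii).
\end{proof}

\appendix

\section{Two facts concerning couplings}\label{app:coup}

The first fact is the usual gluing principle, for random elements of Polish spaces. Suppose that $X'$ is already defined and that the law of a pair $(X,Z)$ is prescribed. After enlarging the probability space, one can define $(X,Z)$ with this law so that $\PP(X\ne X')$ is the total variation distance between the laws of $X$ and $X'$. It suffices to couple $X$ maximally with $X'$, and to draw $Z$ from its conditional law given $X$.

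The second fact is a zero-one law. Its proof adapts the exhaustion argument used by Thorisson \cite{Th} for couplings modulo a group action.

\begin{Lemma}\label{lem:01}
Let $P$ and $P'$ be the laws of two i.i.d.\ real sequences indexed by $\Z$. Let $\mathcal R\subset\R^\Z\times\R^\Z$ be a Borel set, invariant under $(x,y)\mapsto(\sigma x,\tau y)$ for all finite permutations $\sigma,\tau$ of $\Z$. If $\mathcal R$ has positive probability under some coupling of $P$ and $P'$, then it has probability $1$ under some coupling.
\end{Lemma}

\begin{proof}
Call a measure a \emph{partial coupling} if it is carried by $\mathcal R$ and its marginals are dominated by $P$ and $P'$. By assumption there is a non-zero partial coupling $\pi_0$. Build an increasing sequence of partial couplings by adding, at each step, at least half of the supremum of the masses which could be added. The limit $\pi$ is a partial coupling to which nothing can be added.

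Suppose that $\pi$ has mass less than $1$. Then there are $\varepsilon\in(0,1)$ and sets $E$, $E'$ of positive measure on which the marginals of $\pi$ are dominated by $(1-\varepsilon)P$ and $(1-\varepsilon)P'$ respectively. By the Hewitt--Savage law, the countable unions $\bigcup_\sigma\sigma^{-1}E$ and $\bigcup_\tau\tau^{-1}E'$ have full measure. So $\pi_0(\sigma^{-1}E\times\tau^{-1}E')>0$ for some $\sigma,\tau$. The image $\pi_1$ of $\pi_0$ under $(\sigma,\tau)$ is a partial coupling, and the non-zero measure $\varepsilon\pi_1|_{E\times E'}$ can be added to $\pi$. This is a contradiction.
\end{proof}

\section{Some useful estimates}\label{app:w}

\begin{Lemma}
For all $t,k\in\Z$ and all integers $\ell\ge1$,
\begin{align}
|w_t(k)|&\le C|t|\,(1+|t|+|k|)^{\delta-1},&\sum_kw_t(k)^2&\le C|t|^{2H},\label{eq:w1}\\
\osc_\ell(t,k)&\le C\ell^\delta,&\sum_k\osc_\ell(t,k)^2&\le C\ell^{2H}.\label{eq:w2}
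\end{align}
Moreover, if $t\ge1$ and $|k|\ge\max(4t,6\ell)$, then
\begin{equation}\label{eq:w3}
\osc_\ell(t,k)\le C\ell\,t\,|k|^{\delta-2}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $a_j:=A_j^\circ-A_{j-1}^\circ$. By Remark \ref{rem:farima}, $|a_j|\le C(1+|j|)^{\delta-1}$ and $|a_j-a_{j-1}|\le C(1+|j|)^{\delta-2}$. The first bound implies
\[
\sum_{|j|\le3\ell}|a_{y+j}|\le C\ell(\ell+|y|)^{\delta-1}\quad\text{for all }y\in\Z .
\]
For $t\neq0$, the choice $\ell=|t|$ and $y=-k$ gives \eqref{eq:w1}, since $2\delta-2<-1$. As $w_t(k)-w_t(k+1)=a_{t-k}-a_{-k}$, we also get
\[
\osc_\ell(t,k)\le C\ell\big((\ell+|t-k|)^{\delta-1}+(\ell+|k|)^{\delta-1}\big),
\]
which gives \eqref{eq:w2}. Under the hypothesis of \eqref{eq:w3}, let $|k'-k|\le3\ell$, so that $|k'|\ge|k|/2\ge2t$. If $k>0$, then $w_t(k')=0$. If $k<0$, the second bound on $a$ gives $|a_{t-k'}-a_{-k'}|\le Ct|k|^{\delta-2}$. This proves \eqref{eq:w3}.
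\end{proof}

\end{document}
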